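\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}
\def\cU{{\cal U}}\def\cN{{\cal N}}\def\cW{{\cal W}}\def\cR{{\cal R}}
\def\cL{{\cal L}}\def\cH{{\cal H}}\def\cT{{\cal T}}\def\cE{{\cal E}}
\def\cG{{\cal G}}\def\cC{{\cal C}}
\def\fg{{\mathfrak g}}\def\fh{{\mathfrak h}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\newcommand{\prf}{\noindent\underline{Proof:} }
\newcommand{\finproof}{\hfill\rule{5pt}{5pt}\medskip}

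\begin{document}

\begin{center}
{\Large\textsf{Local Hamiltonians and local charges of the $U_q(\widehat{\fg})$\\[1.2ex]
closed and open spin chains in any representation}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine all local operators commuting with the transfer matrix of an irreducible periodic $U_q(\widehat\fg)$ spin chain, for any simple Lie algebra $\fg$ and $q$ not a root of unity. The representations may differ from site to site. Modulo constants and Cartan generators, the charges of range $r$ are the self-extensions shared by all windows of $r-1$ sites.

For $U_q(gl(\cN))$ chains, this settles the question of local Hamiltonians raised by Arnaudon, Cramp\'e, Doikou, Frappat and Ragoucy. A Hamiltonian of range $r$ exists if and only if some representation, with a fixed inhomogeneity, occurs in every window. In that case we give an explicit basis of the local charges.

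Recurrence remains necessary for open chains with arbitrary boundaries, soliton preserving or not. For diagonal soliton preserving boundaries we find a further mirror condition. It implies that a homogeneous open chain has no local Hamiltonian unless its representation is rectangular.
\end{abstract}

\centerline{MSC: 81R50, 17B37, 82B23}

\section{Introduction}

The Hamiltonian of an integrable spin chain is usually obtained as a logarithmic derivative of a transfer matrix, and the higher derivatives give further local charges \cite{Lu}. This recipe has been extended to higher spins \cite{KRS}, impurities \cite{AJ}, alternating chains \cite{dVW} and boundaries \cite{Skl}. Commuting transfer matrices exist in much greater generality, since every site may carry its own representation. The Bethe equations of these general $U_q(gl(\cN))$ chains were derived in \cite{ACDFR}. That paper ends with an open problem: to prove that such a chain has a local Hamiltonian, and to construct it. Its authors expected one to be hidden among the non-local charges.

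We solve this problem for irreducible chains. The answer depends on the arrangement of the sites. Let $n_r(U)$ be the least number of sites carrying the representation $U$, inhomogeneity included, among any $r-1$ consecutive sites. On a periodic chain, the operators of range $r$ which commute with the transfer matrix have a basis made of the identity, the Cartan generators, and $n_r(U)$ explicit charges for each $U$. Hence a local Hamiltonian exists exactly when some representation recurs with bounded gaps. When all sites differ there is none, even if one allows a range of nearly a third of the chain.

This follows from a statement valid for every simple Lie algebra and arbitrary irreducible representations: a local charge is a first-order deformation of a representation which can be carried along the chain. For open chains the deformation must also be absorbed by the boundaries, and this gives a second selection rule.

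The completeness of the known local charges has been proved for particular homogeneous models, such as the XXX \cite{BT}, XYZ \cite{NF} and Hubbard \cite{Fu} chains. The last two proofs analyse the terms of largest support, a method also used to prove non-integrability \cite{Sh}. The loss of every second charge in the open XXX chain was found in \cite{GM}. Our results contain counterparts of these statements for homogeneous quantum group chains. We know of no earlier classification for inhomogeneous ones.

Several of our tools are classical. The local relation we obtain is of Sutherland type \cite{Su}, and expresses the quantum affine symmetry of the infinite chain \cite{DFJMN}. Its derivation uses injectivity, as in the theory of matrix product states and their tangent spaces \cite{PVWC,HMOV}. The description of self-extensions by highest weights is due to Chari, Moura and Young \cite{CMY}.

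The paper is organised as follows. Section \ref{s:alg} introduces the Lax operators and computes the deformations of the representations involved. In section \ref{s:closed} we classify and construct the local charges of periodic chains. Section \ref{s:open} deals with open chains. The passage from commutation with a transfer matrix to a local relation, which is the main technical step, is carried out in appendix \ref{s:app}.

\section{Algebraic structures\label{s:alg}}

\subsection{The quantum loop algebra}

Let $\fg$ be a simple Lie algebra with Cartan subalgebra $\fh$, and assume that $q$ is not a root of unity. We denote by $\cU$ the algebra $U_q(\widehat\fg)$ at central charge zero. Its generators $E_i,F_i,K_i^{\pm1}$ are labelled by the nodes of the affine Dynkin diagram, and
\[
\Delta E_i=E_i\ot1+K_i\ot E_i,\qquad \Delta F_i=F_i\ot K_i^{-1}+1\ot F_i .
\]
Weights are taken in $\fh^*$, so that the simple roots obey one relation $\sum_i\mathsf a_i\alpha_i=0$. Modules are finite dimensional and of type 1, and $\pi$ denotes the action. The shift of a module $A$ by a spectral parameter $a$ is written $A(a)$. A simple module has a one-dimensional highest weight space, spanned by its \emph{top vector}.

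The following fact is proved as in \cite{HJ}.

\begin{lemma}\label{l:gen}
If $W$ is simple, the $E_i$ generate $\End W$, and so do the $F_i$.
\end{lemma}
\prf Up to powers of $K_i$, the algebra generated by the $E_i$ contains the Drinfel'd generators $x^\pm_{i,n}$, $n>0$ \cite{Be}. On $W$ these span the same operators as all the $x^\pm_{i,n}$, because $\mathrm{ad}\,h_{i,1}$ is invertible on that finite dimensional span. A non-zero stable subspace therefore contains the top vector, hence all of $W$. Burnside's theorem gives the claim, and the Chevalley involution exchanges $E_i$ and $F_i$.\finproof

The universal $R$ matrix has the form
\[
\cR=\Big(1+\sum_ic_iE_i\ot F_i+\cdots\Big)\,q^{-T},\qquad c_i\neq0,
\]
where $T$ acts on a vector of weight $(\lambda,\mu)$ as the scalar product $(\lambda,\mu)$. Fix a non-trivial simple module $W$, the auxiliary space. Let $W[z]$ be its twist by $E_i\mapsto z^{-1}E_i$, $F_i\mapsto zF_i$. We define $\cL^+_A(z)$ as the image of $\cR$ on $A\ot W[z]$, and $\cL^-_A(z)$ as the image of $\cR_{21}^{-1}$ on $A\ot W[z^{-1}]$. Both are power series in $z$, and $\cL^\pm_{A\ot B}=\cL^\pm_A\cL^\pm_B$. For $A$ simple, they are proportional to the expansions of $R(z)$ and $R(1/z)$ for one rational matrix $R$ \cite{FR1}.

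We also need the double-row Lax operator. It is built on two non-trivial simple auxiliary spaces, $\cL^+$ acting in the first and $\cL^-$ in the second:
\begin{equation}\label{dbl}
\LL_A(z)=\cL^+_A(z)\,\cL^-_A(z)\ \in\ \End(A\ot\cW)[[z]],\qquad \cW=W_1\ot W_2 .
\end{equation}
Again $\LL_{A\ot B}=\LL_A\LL_B$.

\subsection{Deformations of representations}

A \emph{deformation} of $A$ is a linear map $X:\cU\to\End A$ such that $X(K_i)=0$ and $\pi+\eps X$ is a representation over $\CC[\eps]/(\eps^2)$. It is \emph{trivial} if $X=[h,\pi]$ for an operator $h$ of weight zero. Deformations modulo trivial ones form the space of self-extensions $\Ext^1(A,A)$. Through the coproduct, $X$ induces deformations $X\ot1$ of $A\ot B$ and $1\ot X$ of $B\ot A$. We write $\delta_X$ for the first-order variation of any quantity.

Let $p_{i,n}$, for $i\neq0$ and $n>0$, be the Drinfel'd generators $h_{i,n}$, normalised so that $\exp(-\sum_n p_{i,n}u^n/n)$ acts on a top vector as the Drinfel'd polynomial $D_i(u)=\prod(1-au)$. With formal variables $t_{i,n}$, set
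\[
p(t)=\sum_{i,n}t_{i,n}p_{i,n},\qquad y_{i,a}=\sum_nt_{i,n}a^n,\qquad
\partial=\sum_{i,n}n\,t_{i,n}\frac{\partial}{\partial t_{i,n}} .
\]
The linear forms $\partial^ky_{i,a}$ are linearly independent. On the top vector of a simple module $A$, the operator $p(t)$ has an eigenvalue $\ell_A$, which is the sum of the $y_{i,a}$ over the inverse roots $a$ of the $D_i$. We call $\ell_A$ the highest weight. The $q$-character
\[
\ch_A=\tr_A e^{p(t)}
\]
is a Laurent polynomial in the $e^{y_{i,a}}$ \cite{FR2}. The shift $A\mapsto A(e^x)$ acts on $\ell_A$ and $\ch_A$ as $e^{x\partial}$. To a deformation we attach
\[
\varphi(X)=\delta_X\ell_A,\qquad \Phi(X)=\delta_X\ch_A/\ch_A .
\]
Both depend only on the class of $X$. The coproduct of $p(t)$ is primitive up to terms strictly triangular in the weight \cite{FR2}. Hence $\varphi$ and $\Phi$ take the same values on $X$, $X\ot1$ and $1\ot X$.

\begin{lemma}[\cite{CMY}]\label{l:top}
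If $A$ is simple, $\varphi$ is injective on $\Ext^1(A,A)$. Its image $\cT(A)$ lies in the span of the $\partial^ky_{i,a}$ with $k\geq1$ and $y_{i,a}$ occurring in $\ell_A$.
\end{lemma}
\prf On the deformed top vector, $\exp(-\sum p_{i,n}u^n/n)$ is still a polynomial of degree $\deg D_i$, and it determines the action of the negative modes \cite{CP}. Thus $\varphi$ is given by the rational functions $-\delta D_i/D_i$, which proves the second claim. If $\varphi(X)=0$, the top vector generates a submodule whose highest weight space has dimension one. This submodule is a complement to $\eps A$, so $X$ is trivial.\finproof

\subsection{Frames}

We now compute $\cT(A)$ for a class of modules which contains those of \cite{ACDFR}.

\begin{definition}
A \emph{frame} is a family of non-trivial simple modules such that:
\begin{enumerate}
\item[(a)] all finite tensor products of members are simple;
\item[(b)] their $q$-characters are pairwise non-associate irreducible Laurent polynomials over $\CC$;
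\item[(c)] every $y_{i,a}$ occurring in the highest weight of a member is a linear combination of highest weights of members.
\end{enumerate}
\end{definition}

\begin{proposition}\label{p:frames}
Every cluster of a Hernandez--Leclerc category is a frame. For $\fg=sl(\cN)$, any finite set of non-trivial evaluation modules of $U_q(gl(\cN))$ whose pairwise tensor products are simple is contained in a frame.
\end{proposition}
\prf The Grothendieck ring of a category $\cC_n$ of \cite{HL1} is the polynomial ring on its finitely many fundamental modules. It is a cluster algebra, and its cluster monomials are classes of simple modules \cite{HL2,KKOP}. (The characters of simple modules do not depend on $q$ \cite{GTL}.) This gives (a). Distinct cluster monomials then have distinct highest weights, so the highest weights in a cluster are linearly independent. A cluster has as many members as there are fundamental modules, and (c) follows.

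Cluster variables are irreducible \cite{GLS}, hence prime in the Grothendieck ring; frozen ones become mutable in a larger category. By \cite{HL2}, in a large enough category their $q$-characters are their Laurent expansions in an initial cluster, which is identified with a basis of the lattice of monomials. The Laurent ring is thus a localisation of the Grothendieck ring. Our characters are not monomials, so they remain distinct primes. This gives (b).

In type $A$, the Grothendieck ring of $\cC_n$ is a quotient of the coordinate ring of a Grassmannian. Up to the diagram automorphism, the evaluation module of highest weight $\varpi$ is the Pl\"ucker coordinate labelled by a translate of $\{\varpi_i-i\}$ \cite{HL1,CDFL}. Two such modules have a simple tensor product if and only if their labels are weakly separated. This is the criterion of \cite{Mo} for the Yangian, and it carries over by \cite{GTL}. Pairwise weakly separated labels lie in a common cluster \cite{OPS}. Finally, modules supported on different spectral lattices always have simple tensor products, so we may take the union of one cluster for each lattice.\finproof

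Let $U$ belong to a frame and let $\zeta$ be a primitive $k$-th root of unity. Consider
\begin{equation}\label{family}
U(e^{s})\ot U(e^{\zeta s})\ot\cdots\ot U(e^{\zeta^{k-1}s})\pmod{s^{k+1}} .
\end{equation}
Its highest weight is $k\ell_U+s^k\partial^k\ell_U/(k-1)!$. Applying lemma \ref{l:top} order by order, we conjugate (\ref{family}) by an operator $1+O(s)$ into the form $\pi+s^kX_{U,k}/(k-1)!$. The deformation $X_{U,k}$ of $U^{\ot k}$ satisfies
\begin{equation}\label{Xuk}
\varphi(X_{U,k})=\partial^k\ell_U,\qquad \Phi(X_{U,k})=\partial^k\log\ch_U .
\end{equation}
It extends to any product of members containing at least $k$ copies of $U$, since the order of the factors in a simple product is immaterial.

\begin{proposition}\label{p:ext}
The forms $\partial^k\ell_U$, for $U$ in a frame and $k\geq1$, are linearly independent. If $A=\bigotimes_UU^{\ot n_U}$, those with $k\leq n_U$ form a basis of $\cT(A)$.
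\end{proposition}
\prf Let $\cE$ be the ring of Laurent polynomials in the $e^{y_{i,a}}$ whose coefficients are polynomials in linear forms of $t$. It is factorial, and $f=\ch_U$ is prime in it. Splitting a deformed module into generalised eigenspaces of the $p_{i,n}$ shows that $\delta_X\ch_A\in\cE$. So $\Phi(X)$ has a pole of order at most $n_U$ along $f$.

On the other hand, $f$ does not divide $\partial f$. Indeed, by comparing Newton polytopes the quotient would contain no exponential, and then all exponents of $f$ would be equal. Therefore $\partial^k\log f$ has a pole of order exactly $k$ along $f$, and no other pole.

Let $X$ be a deformation of $A$. By lemma \ref{l:top} and (c), we can write $\varphi(X)=\sum c_{U,k}\partial^k\ell_U$. Choose a product $A'$ of members on which all the $X_{U,k}$ in this sum are defined. On the simple module $A\ot A'$, the deformations $X\ot1$ and $\sum c_{U,k}\,1\ot X_{U,k}$ have the same $\varphi$, hence the same class. Consequently
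\[
\Phi(X)=\sum c_{U,k}\,\partial^k\log\ch_U ,
\]
and the pole orders force $c_{U,k}=0$ for $k>n_U$. The same argument applied to $X=0$ proves linear independence.\finproof

\section{Spin chains}

The sites carry non-trivial simple modules $V_1,\ldots,V_N$, and $\cH=V_1\ot\cdots\ot V_N$. Fix $r\geq2$. A \emph{block} is a set of $r$ consecutive sites, and a \emph{window} is a set of $r-1$ consecutive sites. We write
\[
A_j=V_j\ot\cdots\ot V_{j+r-2}
\]
for the window starting at $j$. An operator has \emph{range} $r$ if it can be written $Q=\sum_jq_j$, with $q_j$ acting on the block starting at $j$. An element $H\in\fh$ acts as $\sum_jH_j$.

\subsection{The periodic spin chain\label{s:closed}}

Site labels are taken modulo $N$. The transfer matrices $t_W(z)=\tr_W\cL^+_\cH(z)$ commute with each other. For $\fg=sl(\cN)$ and $W$ the vector representation, $t_W$ is the transfer matrix of \cite{ACDFR}, up to a scalar factor and a change of variable. A \emph{local charge} is an operator of range $r$ commuting with $t_W(z)$ for one fixed $W$.

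\subsubsection{Classification of the local charges}

Throughout, $d$ is the integer of lemma \ref{l:inj}. It depends only on the auxiliary spaces, not on the sites or on $r$.

\begin{proposition}\label{p:key}
Let $N\geq3r+2d$. An operator $Q$ of range $r$ commutes with $t_W(z)$ if and only if $Q=H+\sum_jq_j$, where $H\in\fh$, the $q_j$ have weight zero, and there are deformations $Z_j$ of $A_j$ such that
\begin{equation}\label{suth}
[q_j,\pi]=Z_j\ot1-1\ot Z_{j+1}
\end{equation}
on each block. The operator $Q$ determines $H$ and the classes of the $Z_j$.
\end{proposition}
\prf Apply (\ref{suth}) to the first leg of $\cR$. The commutator $[\sum q_j,t_W(z)]$ becomes a telescoping sum, so it vanishes. The converse and the uniqueness are proved in appendix \ref{s:app}.\finproof

In particular, the local charges do not depend on $W$.

\begin{theorem}\label{t:main}
Let $N\geq3r+2d$, and assume that every block is a simple module. The space of local charges of range $r$ is isomorphic to
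\begin{equation}\label{main}
\CC\ \oplus\ \fh\ \oplus\ \bigcap_{j=1}^N\cT(A_j).
\end{equation}
If the sites belong to a frame, the last summand has the basis $\partial^k\ell_U$, $1\leq k\leq n_r(U)$. Here $n_r(U)$ is the least number of sites equal to $U$ in a window.
\end{theorem}
\prf Relation (\ref{suth}) gives $\varphi(Z_j)=\varphi(Z_{j+1})$. We call this common value the \emph{class} of $Q$. It lies in every $\cT(A_j)$.

Conversely, given an element of the intersection, choose deformations $Z_j$ representing it. By lemma \ref{l:top}, $Z_j\ot1-1\ot Z_{j+1}$ is a trivial deformation of the block. This defines $q_j$, so every class is reached.

Suppose that the class of $Q$ vanishes. Then $Z_j=[h_j,\pi]$, and $q_j-h_j\ot1+1\ot h_{j+1}$ commutes with $\cU$. It is a scalar by Schur's lemma, so $Q-H$ is a constant. This proves (\ref{main}). The last statement follows from proposition \ref{p:ext}.\finproof

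In \cite{ACDFR}, site $n$ carries a $gl(\cN)$ weight $\varpi^{(n)}$ and an inhomogeneity $a_n$. Two sites give the same $\cU$-module when they have the same $sl(\cN)$ weight and the same value of $q^{2(a_n+\varpi^{(n)}_\cN)}$. Combining the theorem with proposition \ref{p:frames}, we obtain the following criterion.

\begin{corollary}\label{c:crit}
Consider an irreducible periodic $U_q(gl(\cN))$ chain with non-trivial evaluation modules at its $N\geq3r+2d$ sites. Its local charges of range $r$ form a space of dimension
\[
\cN+\sum_Un_r(U).
\]
There is one outside $\CC\oplus\fh$ if and only if some module occurs in every window.
\end{corollary}

\subsubsection{Construction of the Hamiltonians}

Assume that the sites belong to a frame, and let $1\leq k\leq n_r(U)$. Extend the chain periodically, and let $m_0>m_1>m_2>\cdots$ be the positions of $U$. Let $B$ be the product of the sites strictly between $m_{a+1}$ and $m_a$. Denote by $\check R_{A,A'}:A\ot A'\to A'\ot A$ the intertwiner which fixes the top vector. It is regular and invertible wherever $A\ot A'$ is simple. Thus
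\[
\sigma_a(x)=(1\ot\check R_{B,U})^{-1}\,\check R_{U\ot B,\,U(e^x)}:\quad
U\ot B\ot U(e^x)\ \longrightarrow\ U(e^x)\ot B\ot U
\]
is regular at $x=0$, and $\sigma_a(0)=1$. With a prime for $d/dx$, we set
\begin{equation}\label{Quk}
\Gamma_a=\sigma_{a-1}\cdots\sigma_0,\qquad
\cG_a(x)=\Gamma_a^{-1}\sigma_a^{-1}\sigma_a'\,\Gamma_a,\qquad
Q_{U,k}=\sum_a\frac{d^{k-1}\cG_a}{dx^{k-1}}(0).
\end{equation}
The sum runs over one period, with $a\geq k$. For $k=1$ this is the Hamiltonian $Q_{U,1}=\sum_a\sigma_a'(0)$.

\begin{proposition}\label{p:expl}
The operator $Q_{U,k}$ is a local charge of range $r$ and class $\partial^k\ell_U$. It is the $k$-th logarithmic derivative at $x=0$ of the transfer matrix $\tau_U(x)$ built on the auxiliary space $U(e^x)$ with normalised $R$ matrices. The $Q_{U,k}$ with $k\leq n_r(U)$ form a basis of the local charges modulo $\CC\oplus\fh$.
\end{proposition}
\prf Let $\pi_a(x)$ be the representation in which the site $m_a$ is replaced by $U(e^x)$. Differentiating $\sigma_a\pi_a=\pi_{a+1}\sigma_a$ and conjugating by $\Gamma_a$, we get
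\begin{equation}\label{cone}
[\cG_a,\pi_0]=Y_{a+1}-Y_a,\qquad Y_a=\Gamma_a^{-1}\pi_a'\,\Gamma_a .
\end{equation}
The $\sigma_b$ have weight zero and equal $1+O(x)$, so each new $\sigma_b$ involved in a conjugation costs a factor $x$. Modulo $x^k$, the operator $\cG_a$ therefore acts on $[m_{a+1},m_{a-k+1}]$, which fits in a block. Likewise $Y_a$ is induced by a deformation of $[m_a,m_{a-k+1}]$. Neither involves the site $m_0$. The coefficient of $x^{k-1}$ in (\ref{cone}) is thus a relation (\ref{suth}). Since $\Gamma_a$ fixes the top vector, $\varphi(Y_a)=\partial e^{x\partial}\ell_U$, which gives the class.

The operator $\tau_U(0)$ is a shift of the $U$-sites composed with the matrices $\check R_{B,U}$. The quotient $\tau_U(0)^{-1}\tau_U(x)$ is the product of the $\sigma_a$ around the ring, each acting after its right neighbour on their common site. Up to order $x^k$, at most $k$ factors differ from $1$, and the ring has more than $k$ factors. The logarithmic derivative is then computed as for an open product \cite{Lu}, and the result is (\ref{Quk}). The last claim follows from theorem \ref{t:main}.\finproof

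\subsubsection{Conserved quantities of the homogeneous chain}

For a Hermitian homogeneous chain, it is enough to assume commutation with the Hamiltonian. The first step of the proof is an argument of Hokkyo \cite{Ho}.

\begin{corollary}\label{c:hom}
Let all sites carry the same member $U$ of a frame, and suppose that $\sigma'(0)$ is Hermitian for some scalar product on $U$. On the infinite chain, every translation invariant operator of finite range commuting with $Q_{U,1}$ is a linear combination of the identity, the Cartan generators and the $Q_{U,k}$.
\end{corollary}
\prf Write $Q_k=Q_{U,k}$ and let $\mathsf B=\sum_jj\,\sigma_j'(0)$ be the boost. Then $Q_{k+1}=\pm[\mathsf B,Q_k]$ \cite{Te}, so each $Q_k$ is Hermitian or anti-Hermitian. If $Q$ commutes with $Q_1$, then $[Q,\mathsf B]$ is translation invariant. If $Q$ also commutes with $Q_k$, then
\[
[Q,Q_{k+1}]=\pm\big[[Q,\mathsf B],Q_k\big].
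\]
This operator lies both in the kernel and in the image of $\mathrm{ad}\,Q_k$. On a long ring $\mathrm{ad}\,Q_k$ is normal, so it vanishes. Hence $Q$ commutes with all the $Q_k$.

For any $n$, it follows that $Q$ commutes with $\tau_U(x)\tau_U(-x)$ modulo $x^n$ on long enough rings. At $x=0$ the corresponding Lax operator is a product of two permutations, and its entries on two sites span $\End(U\ot U)$. The proof of lemma \ref{l:cut} therefore applies over $\CC[x]/(x^n)$. For a fixed interval, (\ref{cut}) is a finite linear system with coefficients rational in $e^x$. It is solvable modulo every power of $x$, hence over $\CC[[x]]$, hence in rational functions. The rest of appendix \ref{s:app} gives (\ref{suth}), and proposition \ref{p:expl} concludes.\finproof

The hypothesis holds for all rectangular representations of $U_q(gl(\cN))$ with $q>0$, where $\check R$ is a real combination of orthogonal projectors.

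\subsubsection{Examples}

For an irreducible fundamental chain with one defect, the vector representation has $n_r=r-2$. There is no nearest neighbour Hamiltonian. The three-site Hamiltonian of \cite{ACDFR} is unique, up to normalisation and terms in $\CC\oplus\fh$.

The sites need not form a periodic pattern. Any irreducible chain in which $U$ recurs with bounded gaps has the Hamiltonian $\sum_a\sigma_a'(0)$, whatever lies in the gaps.

Take now $\cN=2$, $\varpi^{(n)}=(n,0)$ and $a_n=0$. The strings of Drinfel'd roots are nested, so the chain is irreducible. No module recurs. The only charges of range $r\leq(N-2d)/3$ are the identity and the magnetisation. The same holds for the spin $\frac12$ chain with generic inhomogeneities.

\subsection{Open spin chains\label{s:open}}

Choose a non-zero covector $k^+(z)$ and a non-zero vector $k^-(z)$ of $\cW$, with entries in $\CC((z))$. We set
\[
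S_A(z)=\LL_A(z)\,k^-(z),\qquad b(z)=k^+(z)\,S_\cH(z).
\]
For $\fg=sl(\cN)$, let $V$ be the vector representation. Up to spectral shifts, $\cW=V\ot V^*$ gives the soliton preserving transfer matrix of \cite{Skl,ACDFR}, and $\cW=V\ot V$ gives the soliton non-preserving one. The entries of $k^\pm$ are then those of the reflection matrices.

We assume that the sites belong to a frame. Fix $m\geq d$ and let $N\geq3m+5r$. We consider operators of range $r$, supplemented by arbitrary terms on the first $m$ and on the last $m$ sites. The \emph{bulk} is the interval $[m+r+1,N-m-r]$. A \emph{boundary term} is an operator acting within $m+3r$ sites of one end. In this subsection $n_r(U)$ refers to bulk windows, and $Q_{U,k}$ is the sum over bulk blocks of a solution of (\ref{suth}) with class $\partial^k\ell_U$.

\subsubsection{Arbitrary boundaries}

We say that $U$ is \emph{reflected into} $U^\sharp$ at the right end if there are an invertible power series $K(x):U\to U^\sharp$ and a scalar series $c(x,z)$ such that
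\begin{equation}\label{refl}
K(x)\,S_{U(e^x)}(z)=c(x,z)\,S_{U^\sharp(e^{-x})}(z)\,K(x).
\end{equation}
At the left end one uses $k^+\LL$ in place of $S$. For the vector representation, (\ref{refl}) is the reflection equation. For other modules, it asks that the fused reflection matrix \cite{MN,AV} be regular and invertible at one point.

\begin{theorem}\label{t:open}
(i) If $Q$ commutes with $b(z)$, then up to boundary terms
\begin{equation}\label{bulk}
Q=H+\sum_U\sum_{k=1}^{n_r(U)}c_{U,k}\,Q_{U,k},\qquad H\in\fh .
\end{equation}
In particular, a Hamiltonian with a bulk interaction requires a recurring module.

(ii) Suppose that $b(z)$ is not nilpotent, and that $U$ is reflected into $U^\sharp$ at both ends. For $k\leq\min(n_r(U),n_r(U^\sharp))$, the operator
\begin{equation}\label{mirror}
Q_{U,k}-(-1)^kQ_{U^\sharp,k}
\end{equation}
can be completed by boundary terms so as to commute with $b(z)$.
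\end{theorem}
\prf (i) Appendix \ref{s:app} gives (\ref{suth}) on the bulk blocks. The proof of theorem \ref{t:main} then applies, and the telescoping sums leave boundary terms.

(ii) Let $A$ consist of the last $2r-2$ bulk sites and all the sites to their right. It contains at least $2k$ copies of $U$, and at least $2k$ copies of $U^\sharp$. The map
\[
(1\ot K(x))\,\check R_{U(e^x),U}\,(1\ot K(0)^{-1}):\quad
U(e^x)\ot U^\sharp\ \longrightarrow\ U\ot U^\sharp(e^{-x})
\]
intertwines the operators $S$ up to a scalar, and it is the identity at $x=0$. We can apply it to any such pair of factors of $A$, by moving them to the right end with $R$ matrices and back again.

Shift $k$ copies of $U$ as in (\ref{family}), and transfer the shifts one at a time to $k$ unshifted copies of $U^\sharp$. Absorbing the factor $(k-1)!$ in the deformations, we obtain $g(s)=1+O(s)$ and a scalar $c=1+O(s)$ such that
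\[
g\,\big(S_A+s^k\delta_{X_{U,k}}S_A\big)\,g^{-1}
=c\,\big(S_A+(-s)^k\delta_{X_{U^\sharp,k}}S_A\big)\pmod{s^{k+1}}.
\]
Modulo $s^k$ this gives $[\log g,S_A]=(\log c)S_A$. The exponential of the truncation of $\log g$ below order $k$ therefore conjugates $S_A$ exactly into a multiple of itself. Dividing $g$ by it, we may assume $g=1+O(s^k)$. Hence $X=X_{U,k}-(-1)^kX_{U^\sharp,k}$ satisfies
\[
\delta_XS_A=[h,S_A]+c^-(z)\,S_A
\]
for some operator $h$ on $A$. By lemma \ref{l:top}, the same holds for any deformation of $A$ with the same $\varphi$. The left end is treated in the same way.

By (\ref{suth}), the commutator of (\ref{mirror}) with $b(z)$ consists of one such variation at each end. After adding the two operators $h$ with the proper signs, we get $[Q,b(z)]=c(z)b(z)$. Since $b(z)$ is not nilpotent, $c(z)=0$.\finproof

\subsubsection{Diagonal soliton preserving boundaries}

We return to the $U_q(gl(\cN))$ chain of evaluation modules. The module with weight $\varpi$ and inhomogeneity $\theta$ has the highest weight
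\begin{equation}\label{hw}
\ell_U=\sum_{i=1}^{\cN-1}\ \sum_{n=\varpi_{i+1}+1}^{\varpi_i}y_{i,\,q^{2\theta+2n-i-1}},
\end{equation}
which fixes the origin of the spectral parameter. Let $\ell_U^\sharp$ be obtained from $\ell_U$ by $y_{i,a}\mapsto y_{i,1/a}$, and let $U^\sharp$ be the simple module with this highest weight.

\begin{theorem}\label{t:sp}
Let $k^-$ be one of the diagonal reflection matrices of \cite{ACDFR}, and let $k^+\neq0$ be arbitrary. If $Q$ commutes with $b(z)$, the coefficients in (\ref{bulk}) obey
\begin{equation}\label{sel}
\sum_Uc_{U,k}\big(\ell_U+(-1)^k\ell_U^\sharp\big)=0\qquad\mbox{for all }k.
\end{equation}
Suppose moreover that the distinct forms among the $\ell_U$ and $\ell_U^\sharp$, for $n_r(U)>0$, are linearly independent. Then $Q$ is a combination of $H$, boundary terms and the operators (\ref{mirror}).
\end{theorem}
\prf Take bulk sites $j$ and $j'=j+r-1+d$, with the window $A_{j'}$ in the bulk, and let $A=V_{j'}\ot\cdots\ot V_N$. Cut the chain to the left of $j$, as in lemma \ref{l:cut}. With $I=[j,N]$, this gives
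\[
[Q_I,S_I]=\xi\,S_I,
\]
where $Q_I$ collects the terms acting inside $I$, and $\xi$ acts on $A_j\ot\cW$. We use (\ref{suth}) for the blocks starting in $[j,j')$, together with the fact that $\LL$ has total weight zero. The result is
\[
\LL_M\,Y=\tilde\xi\,\LL_M\,S_A,\qquad
Y=[h,S_A]+H_\cW S_A-\delta_{Z_{j'}}S_A .
\]
Here $M=[j+r-1,j')$, the operator $h$ acts on $A$, $H_\cW$ is the action of $H$ on $\cW$, and $\tilde\xi$ acts on $A_j\ot\cW$.

By lemma \ref{l:inj}, we may replace $\LL_M$ by any matrix of $\End\cW$. A diagonal matrix element on $A_j$ turns $\tilde\xi$ into an element of $\End\cW$. Choosing matrices of rank one shows that this element is a scalar, so $Y=c(z)S_A$.

The diagonal entries of $S_A$ have weight zero, and act on the top vector by eigenvalues $\beta_1,\ldots,\beta_\cN$. The first two terms of $Y$ do not contribute to these matrix elements. Hence $\delta\beta_i=-c\,\beta_i$ for all $i$, where $\delta=\delta_{Z_{j'}}$. By linearity, this variation can be computed on the families (\ref{family}), which consist of products of evaluation modules.

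For such products the $\beta_i$ are given in \cite[section 2.2]{ACDFR}. In the spectral variable $z$ used there, and up to a common scalar, they are obtained from the functions $\Pi_i=P_i(z)\widehat P_i(1/z)$ by an invertible triangular matrix which does not depend on the module. The $P_i$ are the highest weight eigenvalues of the monodromy matrix, and $\widehat P_i(z)/\widehat P_{i+1}(z)=P_{i+1}(zq^{-i})/P_i(zq^{-i})$. It follows that $\delta\log(\Pi_i/\Pi_{i+1})=0$.

Put $u=z^2q^i$. By (\ref{hw}), $P_i/P_{i+1}$ is a constant multiple of $D_i(qu)/D_i(u/q)$. Therefore
\[
\frac{\Pi_i}{\Pi_{i+1}}=\mbox{const}\times\frac{(D_iD_i^\sharp)(qu)}{(D_iD_i^\sharp)(u/q)},
\]
where $D_i^\sharp$ has the inverse roots of $D_i$, and the constant does not vary. The rational function $\delta\log(D_iD_i^\sharp)$ is thus invariant under $u\mapsto q^2u$. It vanishes at $u=0$, so it is zero. This reads
\[
\sum_{U,k}c_{U,k}\,\partial^k\big(\ell_U+(-1)^k\ell_U^\sharp\big)=0,
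\]
and the different values of $k$ separate to give (\ref{sel}). Under the independence hypothesis we get $c_{U,k}+(-1)^kc_{U^\sharp,k}=0$, which is the last claim.\finproof

\subsubsection{Example: the homogeneous open chain}

Let all sites carry the module (\ref{hw}). The forms $\ell_U$ and $\ell_U^\sharp$ are either equal or independent. A bulk interaction therefore requires $\ell_U=\ell_U^\sharp$, that is
\[
q^{2(2\theta+\varpi_i+\varpi_{i+1}-i)}=1\qquad\mbox{whenever }\varpi_i>\varpi_{i+1}.
\]
The numbers $\varpi_i+\varpi_{i+1}-i$ decrease by positive integers, so this can hold for at most one $i$. The weight $\varpi$ must be rectangular, and $\theta$ must be tuned. In that case only the charges with $k$ odd can survive. All of them do under the hypotheses of theorem \ref{t:open}(ii).

For instance, the homogeneous $U_q(gl(3))$ chain in the adjoint representation has a nearest neighbour Hamiltonian on a ring. With a diagonal soliton preserving boundary, it has no bulk interaction of any fixed range, whatever the inhomogeneity.

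\section{Conclusion}

The local charges of an irreducible periodic chain are the self-extensions common to all its windows. For the chains of \cite{ACDFR}, a local Hamiltonian is hidden in the transfer matrices exactly when a representation recurs. It is then given by (\ref{Quk}), and it is a logarithmic derivative of a fused transfer matrix, as was expected there. When no representation recurs, the expectation fails.

Two cases are not completely settled here. For chains with reducible blocks, proposition \ref{p:key} holds, but we have not solved relation (\ref{suth}). For non-diagonal and soliton non-preserving boundaries, we have shown that recurrence is necessary and that recurrence of a reflected pair is sufficient. We have not proved the analogue of the selection rule (\ref{sel}) for them.

\appendix

\section{Derivation of the local relation\label{s:app}}

We treat periodic and open chains together, using the operator (\ref{dbl}). In the periodic case we take $W_1=W_2=W$. Then $\tr_\cW\LL_\cH(z)$ is proportional to $t_W(z)t_W(1/z)$, so it commutes with $Q$. For an interval $I$, we write $\LL_I$ for the product of the Lax operators of its sites.

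\subsection{Injectivity}

A vector of $\cW$ of weight $(\mu_1,\mu_2)$ is said to have \emph{degree} $\nu=\mu_1-\mu_2$. Let $D$ act on a vector of weight $\lambda$ and degree $\nu$ as $q^{-(\lambda,\nu)}$. Let $G$ run over the elements $E_i$ and $F_iK_i$. Both satisfy $\Delta G=G\ot1+K\ot G$, with $K=K_i$. The expansion of $\cR$ gives
\begin{equation}\label{exp}
\LL=\Big(1+z\sum_GG\ot f_G+O(z^2)\Big)D .
\end{equation}
Here $f_{E_i}=c_iF_i\ot1$, and $f_{F_iK_i}$ is $1\ot E_i$ times an invertible function of the degree. Both have degree $-\alpha_i$. By lemma \ref{l:gen}, the $f_G$ and the projectors $e_\nu$ on the degrees generate $\End\cW$.

\begin{lemma}\label{l:inj}
There is an integer $d$, depending only on $\cW$, with the following property. If $|I|\geq d$, the matrix elements of $\LL_I$ in the quantum spaces span $\End\cW$ over $\CC((z))$.
\end{lemma}
\prf It suffices to show that the leading coefficients in $z$ of elements of the span fill $\End\cW$. Products of leading coefficients from consecutive sites are again leading coefficients, or zero.

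By (\ref{exp}), one site provides the operators $q^{-(\lambda,\cdot)}$ for all its weights $\lambda$. For each $G$, it also provides an operator whose component of degree $-\alpha_i$ is a non-zero multiple of $f_Gq^{-(\lambda,\cdot)}$, for some $\lambda$.

Given $\nu\neq\nu'$, a combination of two of the $q^{-(\lambda,\cdot)}$ vanishes on $\nu'$ and not on $\nu$. With $w=\dim\cW$, any $w$ sites thus provide all the $e_\nu$. Any $2w+1$ sites provide all the $e_\nu$ and all the $f_Ge_\nu$. Words of length $w^2$ in these span $\End\cW$, so $d=(2w+1)w^2$ is enough.\finproof

\subsection{Cutting the chain}

Decompose each $\End V_j$ into scalars and traceless operators. Apart from a constant, $Q$ then has a unique \emph{reduced} form $\sum q_j$, in which $q_j$ has zero partial trace on the site $j$. Any other choice of densities differs from it by constants and by terms $h_j\ot1-1\ot h_{j+1}$. We use the reduced form, and write $Q_I$ for the sum of the $q_j$ whose block lies in $I$.

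Below, $I$ has $2r-1$ or $2r$ sites. It consists of a left window, a non-empty middle and a right window. In the open case we take $I\subset[m+1,N-m]$.

\begin{lemma}\label{l:cut}
There are operators $\xi$ and $\eta$ over $\CC((z))$, acting on $\cW$ and on the left, respectively right, window of $I$, such that
\begin{equation}\label{cut}
[Q_I,\LL_I]=\xi\,\LL_I+\LL_I\,\eta .
\end{equation}
\end{lemma}
\prf On the ring, divide the complement of $I$ into consecutive intervals $C_1,C_2,C_3$, starting from the right end of $I$, with $|C_1|,|C_3|\geq d$ and $|C_2|\geq r-1$. Choose a linear form on the operators of $C_2$ which sends $\LL_{C_2}$ to a non-zero matrix $g$. Choose $w,w'$ with $\langle w'|g|w\rangle=1$. By lemma \ref{l:inj}, there are linear forms sending
\[
\LL_{C_1}\mapsto|v\rangle\langle w'|,\qquad \LL_{C_3}\mapsto|w\rangle\langle v'|,
\]
which depend linearly on $v$ and on $v'$.

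Apply these three forms to $[Q,\tr\LL_\cH]=0$. The blocks inside $I$ give $\langle v'|[Q_I,\LL_I]|v\rangle$. Every other block misses $C_3$ or $C_1$. If it misses $C_3$, it meets $I$ at most in the right window. Since Lax operators are invertible, its contribution has the form $\langle v'|\LL_I\eta|v\rangle$. The blocks missing $C_1$ give terms $\langle v'|\xi\LL_I|v\rangle$ in the same way.

In the open case, $k^\pm\neq0$. By lemma \ref{l:inj}, linear forms on the sites to the left and to the right of $I$ produce arbitrary $\langle v'|$ and $|v\rangle$. The terms of $Q$ are sorted as before.\finproof

\subsection{The first two orders}

For an operator $\eta$ of degree $-\gamma$, the conjugate $D\eta D^{-1}$ acts outside the right window as the Cartan element $K_\gamma$. If $\gamma\neq0$, then $K_\gamma$ is not a scalar on the middle sites. This has the following consequence, for operators $\xi_0,\eta_0$ independent of $z$:
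\begin{equation}\label{ker}
\xi_0D+D\eta_0=0\quad\Longrightarrow\quad
\xi_0=-\eta_0=g,\quad\mbox{with }g\in\End\cW\mbox{ of degree }0.
\end{equation}
For a given $G$, we call an operator on $I$ an \emph{end term} if it has the form
\[
a\ot1\ot1+K\ot K\ot a',
\]
the three factors being the left window, the middle and the right window. The component of degree $-\alpha_i$ of $\xi_1D+D\eta_1$ is an end term, with coefficients in $\End\cW$, multiplied by $D$. The action of $G$ on $I$ is not an end term, because it has a component of non-zero weight on the middle.

\paragraph{Regularity.} We may add a scalar to $\xi$ and subtract it from $\eta$. Suppose that $(\xi,\eta)$ has a pole at $z=0$. By (\ref{ker}), its leading coefficient is $(g,-g)$. At the next order, the left side of (\ref{cut}) has degree zero. Its component of degree $-\alpha_i$ therefore shows that
\[
E_i\ot[g,f_{E_i}]+F_iK_i\ot[g,f_{F_iK_i}]
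\]
is an end term. The two summands have different weights, so both vanish. Thus $g$ commutes with all the $f_G$ and $e_\nu$, and it is a scalar. It can be removed, and we may assume that $\xi$ and $\eta$ are power series.

\paragraph{Order zero.} The component of degree zero of (\ref{cut}) at $z=0$ shows that $Q_I-DQ_ID^{-1}$ is a sum of two operators supported on the two windows. On the degree $\nu$, the part of $Q_I$ of weight $\beta$ appears with the factor $1-q^{-(\beta,\nu)}$. If $\beta\neq0$, this factor is non-zero for some $\nu$. Take $|I|=2r-1$, with middle site $j$. By uniqueness of the reduced form, $q_j$ has weight zero.

This holds for all $j$ on the ring, and for all blocks in the bulk of the open chain. From now on $I$ consists of such blocks. Then $[Q_I,D]=0$, and (\ref{ker}) gives $\xi(0)=-\eta(0)=g$.

\paragraph{Order one.} We separate the terms of order $z$ in (\ref{cut}) by degree and by weight. For each $G$, the operator
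\[
[Q_I,G]\ot f_G-G\ot[g,f_G]
\]
is an end term. Since $G$ is not an end term, $[g,f_G]=\gamma_Gf_G$ for a scalar $\gamma_G$. Moreover $[Q_I,G]-\gamma_GG$ is an end term.

Let $G_j$ be the action of $G$ on the site $j$, and set $u_j=[q_j,G]-\gamma_GG_j$ on the block starting at $j$. Let $K_{<j}$ be the product of the $K$ on the sites of $I$ to the left of $j$. We have shown that
\[
\sum_jK_{<j}\,u_j=a\ot1\ot1+K\ot K\ot a' .
\]
Consider $a\ot1\ot1-\sum_{l<j}K_{<l}u_l$. It acts trivially to the right of the window $A_j$. By the last identity, it acts as $K_{<j}$ to the left of $A_j$. It is thus equal to $K_{<j}\ot Z_j(G)\ot1$, with $Z_j(G)\in\End A_j$. Taking differences,
\begin{equation}\label{loc}
[q_j,G]=\gamma_GG_j+Z_j(G)\ot1-K\ot Z_{j+1}(G).
\end{equation}

On $2r-1$ consecutive sites, the solution $(\gamma_G,Z)$ of (\ref{loc}) is unique. Indeed, sum the difference of two solutions over the blocks. Since $G$ is not an end term, the two values of $\gamma_G$ agree. Since $K$ is not a scalar on the middle site, so do the $Z_j(G)$. The solutions found on overlapping intervals of $2r$ sites therefore glue together. Uniqueness also shows that $Z_j(G)$ has the weight of $G$.

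By lemma \ref{l:gen}, some non-empty word in the $F_i$ has non-zero trace on $W_1$. This word has weight zero, and it is an eigenvector of $\mathrm{ad}\,g$ with eigenvalue zero. Hence $\sum_i\mathsf a_i\gamma_{E_i}=0$, and there is a unique $H\in\fh$ with $\alpha_i(H)=\gamma_{E_i}$ for all $i$. Replacing $q_j$ by $q_j-H_j$, we may assume that $\gamma_{E_i}=0$. We write $\gamma_i$ for the new value of $\gamma_{F_iK_i}$.

\subsection{The defining relations}

It remains to show that $\gamma_i=0$ and that $Z_j$ respects the relations of $\cU$. Let $\widetilde\cU$ be the bialgebra generated by $E_i,F_i,K_i^{\pm1}$, subject only to the relations which involve the $K_i$ alone or fix the weights of $E_i,F_i$. The operators $Z_j(G)$ define a deformation $A_j^Z$ of $A_j$ as a $\widetilde\cU$-module. For a $\cU$-module $B$, let $B^\gamma$ be obtained by multiplying each $F_i$ by $1-\eps\gamma_i$.

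Sum (\ref{loc}) over $r$ consecutive blocks. With $A=A_j$, $B=V_{j+r-1}$ and $C=A_{j+r}$, we obtain an isomorphism of $\widetilde\cU$-modules of the form $1+O(\eps)$:
\begin{equation}\label{iso}
A^Z\ot B\ot C\ \simeq\ A^\gamma\ot B^\gamma\ot C^Z .
\end{equation}
Each remaining relation $\rho$ of $\cU$ is skew-primitive in $\widetilde\cU$, that is $\Delta\rho=\rho\ot K'+K''\ot\rho$. It acts as $O(\eps)$, so it acts by the same operator on both sides of (\ref{iso}).

Let $\rho$ be a Serre relation, or $[E_i,F_l]$ with $i\neq l$. It vanishes on $A^\gamma\ot B^\gamma$, so that
\[
Z_j(\rho)\ot K'\ot K'=K''\ot K''\ot Z_{j+r}(\rho).
\]
Both $Z_j(\rho)$ and $Z_{j+r}(\rho)$ are thus proportional to Cartan elements. They have the weight of $\rho$, which is not zero, so they vanish.

Let $\rho=[E_i,F_i]-(K-K^{-1})/(q_i-q_i^{-1})$, with $K=K_i$. Then $K'=K^{-1}$ and $K''=K$, and (\ref{iso}) gives
\[
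Z_j(\rho)\ot K^{-1}\ot K^{-1}
=-\gamma_i\,\frac{(K\ot K-K^{-1}\ot K^{-1})\ot K^{-1}}{q_i-q_i^{-1}}
+K\ot K\ot Z_{j+r}(\rho).
\]
The operators $K$ and $K^{-1}$ are linearly independent on $B$. It follows that $Z_j(\rho)$ and $Z_{j+r}(\rho)$ both equal $\gamma_iK^{-1}/(q_i-q_i^{-1})$. On $A^Z$ we therefore have
\[
[E_i,F_i]=\frac{K-\kappa K^{-1}}{q_i-q_i^{-1}},\qquad\kappa=1-\eps\gamma_i .
\]
Take a weight vector $v$ with $Kv=q_i^nv$ and $n$ maximal. Then $E_iv=F_i^{n+1}v=0$ for weight reasons, whereas
\[
E_i^{n+1}F_i^{n+1}v=\prod_{l=0}^n[l+1]_{q_i}\,\frac{q_i^{n-l}-\kappa\,q_i^{l-n}}{q_i-q_i^{-1}}\ v .
\]
All the factors with $l<n$ are invertible, so $\kappa=1$. Hence $\gamma_i=0$ and $Z_j(\rho)=0$.

The $Z_j$ are thus deformations of $\cU$-modules, and (\ref{loc}) becomes (\ref{suth}). For given densities, $H$ and the $Z_j$ are unique. A change of densities by $h_j\ot1-1\ot h_{j+1}$ changes $Z_j$ by the trivial deformation $[h_j,\pi]$. This completes the proof of proposition \ref{p:key}, and gives (\ref{suth}) in the bulk of the open chain.\finproof

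\begin{thebibliography}{99}
\small
\bibitem{AJ} N.~Andrei and H.~Johannesson, Phys. Lett. A \textbf{100} (1984) 108.
\bibitem{AV} A.~Appel and B.~Vlaar, \emph{Trigonometric K-matrices for finite-dimensional representations of quantum affine algebras}, arXiv:2203.16503.
\bibitem{ACDFR} D.~Arnaudon, N.~Cramp\'e, A.~Doikou, L.~Frappat and E.~Ragoucy, \emph{Spectrum and Bethe ansatz equations for the $U_q(gl(\cN))$ closed and open spin chains in any representation}, math-ph/0512037.
\bibitem{BT} D.~Babbitt and L.~Thomas, J. Math. Anal. Appl. \textbf{72} (1979) 305.
\bibitem{Be} J.~Beck, Commun. Math. Phys. \textbf{165} (1994) 555.
\bibitem{CDFL} W.~Chang, B.~Duan, C.~Fraser and J.-R.~Li, \emph{Quantum affine algebras and Grassmannians}, arXiv:1907.13575.
\bibitem{CMY} V.~Chari, A.~Moura and C.~Young, \emph{Prime representations from a homological perspective}, arXiv:1112.6376.
\bibitem{CP} V.~Chari and A.~Pressley, \emph{Weyl modules for classical and quantum affine algebras}, Represent. Theory \textbf{5} (2001) 191.
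\bibitem{DFJMN} B.~Davies, O.~Foda, M.~Jimbo, T.~Miwa and A.~Nakayashiki, Commun. Math. Phys. \textbf{151} (1993) 89.
\bibitem{dVW} H.~J.~de Vega and F.~Woynarovich, J. Phys. A \textbf{25} (1992) 4499.
\bibitem{FR1} I.~Frenkel and N.~Reshetikhin, Commun. Math. Phys. \textbf{146} (1992) 1.
\bibitem{FR2} E.~Frenkel and N.~Reshetikhin, Contemp. Math. \textbf{248} (1999) 163.
\bibitem{Fu} K.~Fukai, \emph{Proof of completeness of the local conserved quantities in the one-dimensional Hubbard model}, arXiv:2309.09354.
\bibitem{GTL} S.~Gautam and V.~Toledano Laredo, \emph{Yangians, quantum loop algebras, and abelian difference equations}, J. Amer. Math. Soc. \textbf{29} (2016) 775.
\bibitem{GLS} C.~Geiss, B.~Leclerc and J.~Schr\"oer, \emph{Factorial cluster algebras}, Doc. Math. \textbf{18} (2013) 249.
\bibitem{GM} M.~Grabowski and P.~Mathieu, \emph{The structure of conserved charges in open spin chains}, hep-th/9604079.
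\bibitem{HMOV} J.~Haegeman, M.~Mari\"en, T.~Osborne and F.~Verstraete, J. Math. Phys. \textbf{55} (2014) 021902.
\bibitem{HJ} D.~Hernandez and M.~Jimbo, Compos. Math. \textbf{148} (2012) 1593.
\bibitem{HL1} D.~Hernandez and B.~Leclerc, \emph{Cluster algebras and quantum affine algebras}, Duke Math. J. \textbf{154} (2010) 265.
\bibitem{HL2} D.~Hernandez and B.~Leclerc, \emph{A cluster algebra approach to $q$-characters of Kirillov--Reshetikhin modules}, J. Eur. Math. Soc. \textbf{18} (2016) 1113.
\bibitem{Ho} A.~Hokkyo, \emph{Integrability from a single conservation law in quantum spin chains}, arXiv:2508.20713.
\bibitem{KKOP} M.~Kashiwara, M.~Kim, S.-j.~Oh and E.~Park, \emph{Monoidal categorification and quantum affine algebras II}, Invent. Math. \textbf{236} (2024) 837.
\bibitem{KRS} P.~Kulish, N.~Reshetikhin and E.~Sklyanin, Lett. Math. Phys. \textbf{5} (1981) 393.
\bibitem{Lu} M.~L\"uscher, Nucl. Phys. B \textbf{117} (1976) 475.
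\bibitem{MN} L.~Mezincescu and R.~Nepomechie, J. Phys. A \textbf{25} (1992) 2533.
\bibitem{Mo} A.~Molev, \emph{Irreducibility criterion for tensor products of Yangian evaluation modules}, Duke Math. J. \textbf{112} (2002) 307.
\bibitem{NF} Y.~Nozawa and K.~Fukai, \emph{Explicit construction of local conserved quantities in the XYZ spin-1/2 chain}, arXiv:2003.02856.
\bibitem{OPS} S.~Oh, A.~Postnikov and D.~Speyer, \emph{Weak separation and plabic graphs}, Proc. London Math. Soc. \textbf{110} (2015) 721.
\bibitem{PVWC} D.~P\'erez-Garc\'{\i}a, F.~Verstraete, M.~Wolf and J.~I.~Cirac, Quantum Inf. Comput. \textbf{7} (2007) 401.
\bibitem{Sh} N.~Shiraishi, EPL \textbf{128} (2019) 17002.
\bibitem{Skl} E.~Sklyanin, J. Phys. A \textbf{21} (1988) 2375.
\bibitem{Su} B.~Sutherland, J. Math. Phys. \textbf{11} (1970) 3183.
\bibitem{Te} M.~Tetel'man, Sov. Phys. JETP \textbf{55} (1982) 306.
\end{thebibliography}

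\end{document}
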